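\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Pp}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\vip}{\vskip5pt}

\title{A short derivation of the doubly parabolic Keller-Segel equation in the plane from a two-species particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fournier and Toma\v sevi\'c recently identified two limits of Stevens' system of cells and chemoattractant particles in the plane, for small sensitivities. A large number of cells leads to the doubly parabolic Keller-Segel equation, and a large production rate leads to a one-species system with memory. We give a short and self-contained proof of their theorem. The chemoattractant is handled by one variance computation for a Poisson integral, and the memory by the Hardy-Littlewood maximal inequality in time. The proof covers all the sensitivities they treat and needs less on the mollification parameter.
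\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
Cells which release a chemical and climb its gradient can be described at three levels. One may follow every cell and every molecule, or follow the cells only and let them interact through their past, or write a P.D.E. for the densities. The main theorem of Fournier-Toma\v sevi\'c~\cite{FT2} derives the last two descriptions from the first one. The purpose of this paper is to simplify its proof.

\paragraph{The Keller-Segel equation.}
In the model of Keller-Segel~\cite{KS}, the cell density $\rho$ and the chemoattractant concentration $c$ solve, on $(0,\infty)\times\R^2$,
\begin{equation}\label{KS}
\partial_t\rho=\Delta\rho-\chi\nabla\cdot(\rho\nabla c),\qquad
\theta\partial_t c=\Delta c-\lambda c+\rho .
\end{equation}
Throughout, we fix $\chi,\theta,\lambda>0$, a probability measure $\rho_0$ on $\R^2$ and a nonnegative $c_0\in L^1(\R^2)\cap L^\infty(\R^2)$. For suitable initial data, global solutions exist when $\chi<8\pi$, see Calvez-Corrias~\cite{CC}.

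\paragraph{Particle approximations.}
When $\theta=0$, the cells attract each other with a force of order $1/|x|$, and their mean-field limit was obtained for $\chi<2\pi$ by Fournier-Jourdain~\cite{FJ}. For $\theta>0$, Stevens~\cite{St} introduced a system with $N$ cells, each of which emits chemoattractant particles at a rate proportional to some $M>0$. The cells follow the gradient of the empirical concentration, smoothed at scale $\sqrt\e$. She proved convergence to a smooth solution of~\eqref{KS} when $\e$ decreases slowly enough.

\vip
Talay-Toma\v sevi\'c~\cite{TT} eliminated $c$ by the Duhamel formula, which leads to a one-species system with a singular and path-dependent drift. In the plane, Fournier-Toma\v sevi\'c~\cite{FT1} constructed this system and studied its large $N$ limit when $\chi$ is below an explicit threshold $\chi_\theta^*$. For a version with a time cutoff, Hu-Yang-Chen-Zhang~\cite{HYCZ} obtain rates of convergence as long as the solution of~\eqref{KS} is regular.

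\paragraph{The result of~\cite{FT2}.}
Let $\chi<\chi^*_\theta$ and $\sigma\in(0,\frac12]$. Theorem~5 of~\cite{FT2} states that the trajectory of a cell in the two-species system is tight over all the parameters such that
\begin{equation}\label{old}
NM\e^{3+\sigma}\ge1\qquad\text{and}\qquad NM^{1+\sigma}\e^{2+\sigma}\geq 1 .
\end{equation}
If $\e\to0$ and both products tend to infinity, it also identifies the limit points. They solve the one-species system if $N$ is fixed, and the martingale problem associated with~\eqref{KS} if $N\to\infty$.

\paragraph{Main result (informal).}
We prove the same conclusions with the two products in~\eqref{old} replaced by the single product $NM\e^3$, and with $\chi^*_\theta$ replaced by a threshold $\bar\chi_\theta$. We check that $\bar\chi_\theta\geq\chi^*_\theta$ for every $\theta>0$, and we have
\begin{equation}\label{num}
\liminf_{\theta\to0}\bar\chi_\theta\ge4.88,\qquad \bar\chi_1\geq1.79,\qquad
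\liminf_{\theta\to\infty}\sqrt\theta\,\bar\chi_\theta\geq3.76 .
\end{equation}
The corresponding lower bounds given in~\cite{FT2} for $\chi_\theta^*$ are $3.28$, $1.39$ and $1.65$. As in~\cite{FT2}, the convergence is along subsequences and the threshold is far from $8\pi$.

\paragraph{Discussion.}
We keep the general plan of~\cite{FT2}, but prove its two main estimates differently. No lemma of~\cite{FT1} or~\cite{FT2} is used.

\vip
The first estimate compares the drift of a cell with a functional of the cell trajectories. In~\cite{FT2}, it comes from an It\^o formula for the chemoattractant measure, $L^r$ bounds on three martingales and their gradients, and a Gagliardo-Nirenberg inequality. We reveal the whole life of each chemoattractant particle at its birth. The fluctuation created by the cells is then a single compensated Poisson integral with a bounded integrand. To pass to a uniform bound, we use Fourier inversion and Minkowski's inequality. This device goes back to Parzen~\cite{Pa}, and is applied to a one-species system in~\cite{HYCZ}.

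\vip
The second estimate bounds this functional. The idea of reducing the two-time distances $|X^1_t-X^2_{t-h}|$ to the equal-time distances $|X^1_t-X^2_t|$ is due to~\cite{FT1}. There and in~\cite{FT2}, it is carried out by a two-time It\^o formula, an auxiliary function with a free parameter, and two applications of a sharp functional inequality. We simply remove the drift of $X^1$ on $[t-h,t]$, as in Fournier-Printems~\cite{FP}, and note that this moves $X^1_t$ by at most $hD^*_t$, where $D^*$ is the maximal function of the drift. For $h$ below a multiple of $(D^*_t)^{-2}$, this error is at most of the Brownian order $\sqrt h$, and only a Gaussian integral remains. For larger $h$, the trivial bound $h^{-3/2}$ on the kernel integrates to a multiple of $D^*_t$. The one-line Lemma~\ref{ineq}-(a) takes the place of the functional inequality.

\vip
The equal-time distance is then controlled by the It\^o formula for a small power of $|X^1_t-X^2_t|$, following~\cite{FJ}. The compactness and martingale arguments are the usual ones, see~\cite{Sz,FJ,FT1}. One truncation lemma serves for both limits.

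\paragraph{Plan of the paper.}
Section~\ref{smain} contains the definitions and the theorem. Section~\ref{spre} collects some elementary inequalities and compares the two thresholds. The two estimates are proved in Sections~\ref{sfluc} and~\ref{sest}, and the two limits are identified in Sections~\ref{sone} and~\ref{snl}.

\section{Main results}\label{smain}

Let $\Cc=C(\R_+,\R^2)$, with the topology of locally uniform convergence, and let $\Pp(\Cc)$ be the set of probability measures on $\Cc$, with the weak topology. For $h,t>0$ and $z\in\R^2$, put
$$
K_h(z)=\frac1{4\pi h}\exp\Big(-\frac{\lambda h}\theta-\frac{\theta|z|^2}{4h}\Big)
\qquad\text{and}\qquad b_t=\theta K_t*c_0 .
$$
The drift exerted at time $t$ on a cell with path $x\in\Cc$ by $c_0$ and by a cell with path $y\in\Cc$ is
$$
\Gamma_t(x,y)=\chi\nabla b_t(x_t)+\chi\int_0^t\nabla K_h(x_t-y_{t-h})\,\dd h ,
$$
whenever the integral converges absolutely. The three definitions below are those of~\cite{FT2}, written with this notation.

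\paragraph{The nonlinear martingale problem.}

\begin{mydef}
A measure $\mu\in\Pp(\Cc)$ solves $(\mathcal{MP})$ if its marginal at time $0$ is $\rho_0$, if
\begin{equation}\label{intMP}
\int_{\Cc^2}\int_0^T\!\!\int_0^t\big(K_h+|\nabla K_h|\big)(x_t-y_{t-h})\,\dd h\,\dd t\,\mu(\dd x)\mu(\dd y)<\infty
\quad\text{for all $T>0$},
\end{equation}
and if, for each $\varphi\in C^2_c(\R^2)$, the following process is a martingale under $\mu(\dd x)$ in the canonical filtration:
$$
\varphi(x_t)-\varphi(x_0)-\int_0^t\Big[\Delta\varphi(x_u)+\nabla\varphi(x_u)\cdot\int_\Cc\Gamma_u(x,y)\mu(\dd y)\Big]\dd u .
$$
\end{mydef}

The time marginals $\mu_t$ of a solution, together with $c_t=b_t+\int_0^tK_{t-s}*\mu_s\,\dd s$, form a weak solution of~\eqref{KS}, see~\cite[Section~1]{FT1}.

\paragraph{The one-species system.}

\begin{mydef}
Let $N\ge2$, and let $X_0^1,\dots,X_0^N$ with law $\rho_0$ and planar Brownian motions $B^1,\dots,B^N$ be all independent. Continuous processes $X^1,\dots,X^N$ form a 1SKS system if a.s., for all $i\ne j$ and $T>0$, $\int_0^T\int_0^t|\nabla K_h(X^i_t-X^j_{t-h})|\dd h\,\dd t<\infty$, and if a.s., for all $i$ and $t\geq0$,
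\begin{equation}\label{1SKS}
X^i_t=X^i_0+\sqrt2B^i_t+\frac1{N-1}\sum_{j\ne i}\int_0^t\Gamma_s(X^i,X^j)\,\dd s .
\end{equation}
\end{mydef}

\paragraph{The two-species system.}

\begin{assumption}\label{mol}
The function $\phi$ is a smooth even probability density on $\R^2$, and $D\phi$, $D^2\phi$, $D^3\phi$ are bounded and integrable. We write $\phi_\e(z)=\e^{-1}\phi(\e^{-1/2}z)$.
\end{assumption}

Fix $N\ge2$, $M>0$ and $\e\in(0,1]$, and put $\bar M=(N-1)M$ and $L=\lfloor\bar M\|c_0\|_{L^1}\rfloor$. The \emph{life} of a chemoattractant particle is a pair $(w,\zeta)\in\Cc\times\R_+$, made of its displacement since birth and of its lifetime. Let $Q$ be the law under which $w$ is $\sqrt{2/\theta}$ times a planar Brownian motion and $\zeta$ is an independent exponential variable of rate $\lambda/\theta$. We take the following independent objects:

\vip\noindent
$\bullet$ for $1\le i\le N$, a position $X^i_0$ with law $\rho_0$, a planar Brownian motion $B^i$, and a Poisson measure $\Pi^i$ on $\R_+\times\Cc\times\R_+$ with intensity $\frac M\theta\,\dd s\,Q(\dd w,\dd\zeta)$;

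\vip\noindent
$\bullet$ for $1\le a\le L$, a position $Y^a$ with density $c_0/\|c_0\|_{L^1}$ and a life $(w^a,\zeta^a)$ with law $Q$.

\begin{mydef}
The 2SKS system with parameters $(N,M,\e)$ is the solution $(X^1,\dots,X^N)$ of
\begin{gather}
X^i_t=X^i_0+\sqrt2B^i_t+\int_0^tD^i_s\,\dd s,\qquad D^i_t=\chi(\nabla\phi_\e*\nu^i_t)(X^i_t),\label{2SKS}\\
\bar M\nu^i_t=\sum_{a=1}^L\1_{\{t<\zeta^a\}}\delta_{Y^a+w^a_t}
+\sum_{j\neq i}\int\1_{\{0\le t-s<\zeta\}}\delta_{X^j_s+w_{t-s}}\,\Pi^j(\dd s,\dd w,\dd\zeta).\label{nu}
\end{gather}
\end{mydef}

In~\cite{FT2}, each chemoattractant particle has its own Brownian motion and its own Poisson clock, which are read from its birth time on. Since these are independent of the birth times, the resulting lives are i.i.d. with law $Q$ and independent of the birth times. Marking each birth with its life gives the measures $\Pi^i$, so the two descriptions agree.

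\vip
Since $\nabla\phi_\e$ is Lipschitz, the system can be solved uniquely, path by path, between consecutive births and deaths. In particular, the pairs $(X^i,D^i)$ are exchangeable. They are adapted to the filtration $(\Ff_t)_{t\ge0}$ generated by all the $X^i_0$ and $(Y^a,w^a,\zeta^a)$, by the $B^i$ up to time $t$, and by the atoms $(s,w,\zeta)$ of the $\Pi^i$ with $s\le t$. Although this filtration knows the future of the chemoattractant particles already born, the $B^i$ are $(\Ff_t)$-Brownian motions and the $\Pi^i$ are $(\Ff_t)$-Poisson measures.

\paragraph{Main result.}
For $p\in(1,2)$ and $r>0$, set
$$
m=\frac{\chi\sqrt\theta}{2\pi\sqrt{2e}},\qquad
\Lambda_{p,r}=\Big[\Big(\frac{3\theta^{-1/2}+r}{2-p}\Big)^p+\Big(\frac p{(p-1)r}\Big)^p\Big]^{1/p},\qquad
\bar\chi_\theta=\sup_{p,r}\frac{2\pi\sqrt{2e}}{\sqrt\theta\,\Lambda_{p,r}} .
$$
Thus $\chi<\bar\chi_\theta$ means that $m\Lambda_{p,r}<1$ for some $(p,r)$. The three bounds in~\eqref{num} follow respectively from the choices $r=1$ and $p\downarrow1$, then $p=r=\frac43$, then $p=r^2=\frac32$.

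\begin{theorem}\label{main}
Grant Assumption~\ref{mol} and let $\chi<\bar\chi_\theta$.

\vip
(i) The laws of $X^1$, for all the 2SKS systems with $NM\e^3\ge1$, form a tight family on $\Cc$.

\vip
(ii) Let $N$ be fixed, let $\e_n\to0$ and $M_n\e_n^3\to\infty$. The 2SKS systems with parameters $(N,M_n,\e_n)$ are tight in $\Cc^N$, and each limit point is a 1SKS system.

\vip
(iii) Let $N\to\infty$, $\e_N\to0$ and $NM_N\e_N^3\to\infty$. The empirical measures $\mu^N=\frac1N\sum_{i=1}^N\delta_{X^i}$ of the 2SKS systems with parameters $(N,M_N,\e_N)$ are tight in $\Pp(\Cc)$, and each (possibly random) limit point a.s. solves $(\mathcal{MP})$.
\end{theorem}

Since $\e^3\ge\e^{3+\sigma}$, and since $\chi^*_\theta\le\bar\chi_\theta$ by Lemma~\ref{thr} below, this contains~\cite[Theorem~5]{FT2}.

\section{Preliminaries}\label{spre}

From now on, $A$ is a finite constant which may change from line to line. It may depend on $\chi,\theta,\lambda,c_0,\phi$, on $p,r$ and on a time horizon $T$, but not on $N,M,\e$, nor on the regularization parameters $\eta,\delta$ introduced later.

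\paragraph{Three classical inequalities.}

\begin{lemma}\label{ineq}
Let $p>1$.

(a) If $f:\R_+\to[0,1]$ is measurable, then $\big(\int_0^\infty f(v)\dd v\big)^p\le\int_0^\infty pv^{p-1}f(v)\dd v$.

(b) If $f_1,f_2\geq0$ are nonincreasing, then $\int_{\R^2}f_1(|y|)f_2(|y+z|)\dd y\le\int_{\R^2}f_1(|y|)f_2(|y|)\dd y$ for all $z\in\R^2$.

(c) If $f\in L^p(0,T)$ and $f^*(t)=\sup_{0<h\le t}\frac1h\int_{t-h}^t|f(s)|\dd s$, then $\|f^*\|_{L^p(0,T)}\le\frac p{p-1}\|f\|_{L^p(0,T)}$.
\end{lemma}

\begin{proof}
For (a), $F(v)=\int_0^vf$ satisfies $F(v)\le v$ and $F(\infty)^p=\int_0^\infty pF^{p-1}f$. For (b), the layer-cake formula reduces us to the indicators of two discs, whose intersection is largest when they are concentric. Point (c) is the one-sided maximal theorem of Hardy-Littlewood~\cite{HL}.
\end{proof}

\paragraph{A majorant of the kernel.}
Let $\bar g(u)=1$ for $u\in[0,1]$ and $\bar g(u)=ue^{(1-u^2)/2}$ for $u\geq1$, and let $g(v)=\bar g(v\sqrt{\theta/2})$. This function is continuous and nonincreasing, with values in $[0,1]$. Since $\bar g(u)$ dominates both $ue^{(1-u^2)/2}$ and $e^{-u^2/2}$, and since $|\nabla K_h(z)|=\frac{\theta|z|}{2h}K_h(z)$,
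\begin{equation}\label{maj}
\chi|\nabla K_h(z)|\le\frac m{2h^{3/2}}\,g\Big(\frac{|z|}{\sqrt h}\Big)
\qquad\text{and}\qquad K_h(z)\le\frac1{4\pi h}\,g\Big(\frac{|z|}{\sqrt h}\Big).
\end{equation}
By scaling, $\|\nabla K_h\|_{L^1}\le Ah^{-1/2}$. Hence $\nabla b_t$ is continuous and $\|\nabla b_t\|_{L^\infty}\le At^{-1/2}$. For $p\in(1,2)$ and $x,y\in\Cc$, we measure the singularity of the interaction by
$$
S_t(x,y)=\frac p2\int_0^tg\Big(\frac{|x_t-y_{t-h}|}{\sqrt h}\Big)\frac{\dd h}{h^{1+p/2}}\in[0,\infty].
$$

\begin{lemma}\label{ker}
Let $p\in(1,2)$ and $r>0$, and put $g_r(v)=g((v-r)_+)$. For all $x,y\in\Cc$ and $t>0$,
\begin{gather}
\chi\int_0^t|\nabla K_h(x_t-y_{t-h})|\,\dd h\le m\,S_t(x,y)^{1/p},\label{k1}\\
\int_0^\infty pv^{p-1}g_r(v)\,\dd v\le(3\theta^{-1/2}+r)^p.\label{k2}
\end{gather}
\end{lemma}

\begin{proof}
For~\eqref{k1}, use~\eqref{maj} and then Lemma~\ref{ineq}-(a) in the variable $v=h^{-1/2}$, for which $|\dd v|=\frac12h^{-3/2}\dd h$ and $pv^{p-1}|\dd v|=\frac p2h^{-1-p/2}\dd h$.

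\vip
The left side of~\eqref{k2} equals $\E[(R+r)^p]$, where $\PP(R>v)=g(v)$ for $v\geq 0$. It is thus at most $(\E[R^2]^{1/2}+r)^p$. The substitution $s=(u^2-1)/2$ and Jensen's inequality give
$$
\E[R^2]=\frac2\theta\int_0^\infty2u\bar g(u)\dd u=\frac2\theta\Big(1+2\int_0^\infty\sqrt{1+2s}\,e^{-s}\dd s\Big)\le\frac{2+4\sqrt3}\theta\le\frac9\theta.\qedhere
$$
\end{proof}

\paragraph{The threshold.}
This paragraph only serves to compare Theorem~\ref{main} with~\cite{FT2}. Let
$$
\kappa(a,b)=\frac{a+1}a\Big(\frac b{b+1}\Big)^{a/b}\qquad\text{and}\qquad C_0(\beta)=\sup_{u\ge0}\sqrt u\,(1+\beta u)^{3/2}e^{-u}.
$$
In~\cite[Remark~7]{FT2}, $\chi_\theta^*$ is the supremum of the $\chi$ for which there are $\gamma\in(\frac32,2)$ and $\alpha\in(0,\frac1{4(\gamma-1)})$ such that, with $\beta=4\alpha/\theta$, $\kappa_1=\kappa(\frac12,\gamma-1)$ and $\kappa_2=\kappa(\gamma-\frac32,\gamma-1)$,
\begin{equation}\label{star}
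\frac{\chi\sqrt{\alpha\theta}(\gamma-1)}{2\pi}C_0(\beta)\kappa_1\kappa_2
+\Big(\frac{\chi\sqrt\theta\,C_0(\beta)\kappa_1}{4\pi\sqrt\alpha(4-2\gamma)}\Big)^{2(\gamma-1)}<(\gamma-1)(1-4\alpha(\gamma-1)).
\end{equation}

\begin{lemma}\label{thr}
For all $\theta>0$, we have $\chi^*_\theta\le\bar\chi_\theta$.
\end{lemma}

\begin{proof}
Assume~\eqref{star}. Put $p=2\gamma-2$, $k=\sqrt{2e}\,C_0(\beta)$ and $r=1/(2k\sqrt\alpha)$. We show that $m\Lambda_{p,r}<1$. Dividing~\eqref{star} by $\gamma-1=p/2$ gives
$$
\kappa_1\kappa_2\,mk\sqrt\alpha+\frac2p\Big(\frac{\kappa_1}2\Big)^p\Big(\frac{mk}{\sqrt\alpha(2-p)}\Big)^p<1 .
$$
Here $\kappa_1\kappa_2=\frac{3p(p+1)}{(p-1)(p+2)}\ge\frac{2p}{p-1}$. Also $\frac2p(\frac{\kappa_1}2)^p=\frac{2(3/2)^p}{p+2}\ge1$, because $2(\frac32)^p\ge3+3(p-1)\log\frac32$. Hence
$$
\frac{mp}{(p-1)r}+\Big(\frac{mk}{\sqrt\alpha(2-p)}\Big)^p<1 .
$$
The first term is less than $1$, so it dominates its $p$-th power. It remains to see that $3\theta^{-1/2}+r\le k/\sqrt\alpha$, that is, $\frac32k\sqrt\beta+\frac12\le k^2$. Taking $u=\frac34$ in $C_0(\beta)$, we get
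$$
k^2\ge\tfrac32e^{-1/2}(1+\tfrac34\beta)^3\ge0.9+2\beta+1.5\beta^2\ge0.8+2.4\beta .
$$
Therefore $\frac32k\sqrt\beta+\frac12\le\frac38k^2+\frac32\beta+\frac12=\frac38k^2+\frac58(0.8+2.4\beta)\le k^2$.
\end{proof}

\section{From chemoattractant particles to cell trajectories}\label{sfluc}

For $x\in\Cc$ and $z\in\R^2$, we denote by $x-z$ the path $(x_t-z)_{t\ge0}$. The next estimate holds for all values of the parameters.

\begin{proposition}\label{fluc}
For $t\in(0,T]$, the 2SKS system satisfies
$$
D^1_t=\frac1{N-1}\sum_{j\ne1}\int_{\R^2}\Gamma_t(X^1-z,X^j)\phi_\e(z)\dd z+U_t,
\qquad\text{with}\qquad\E[|U_t|^2]\le\frac A{NM\e^3}.
$$
\end{proposition}

\begin{proof}
Since $|q|^3\hat\phi(q)$ is square integrable and $\hat\phi$ is bounded, the Cauchy-Schwarz inequality shows that $\int_{\R^2}(1+|q|)|\hat\phi(q)|\dd q<\infty$. In particular $\phi$ is bounded. As $\|\nabla K_h\|_{L^1}\le Ah^{-1/2}$, the integrals in the statement converge absolutely, and
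$$
U_t=\chi\big(\nabla\phi_\e*(\nu^1_t-c^1_t)\big)(X^1_t),\qquad\text{where}\qquad
c^1_t=b_t+\frac1{N-1}\sum_{j\ne1}\int_0^tK_{t-s}(\cdot-X^j_s)\,\dd s .
$$

{\it Step 1.} We show that for each measurable $f:\R^2\to\mathbb C$ with $|f|\le1$,
\begin{equation}\label{var}
\E\big[|\langle\nu^1_t-c^1_t,f\rangle|^2\big]\le\frac A{NM}.
\end{equation}
Write $\bar M\langle\nu^1_t,f\rangle=\Sigma_0+\Sigma_1$ according to the two terms of~\eqref{nu}. By definition of $Q$,
$$
\int\1_{\{h<\zeta\}}f(z+w_h)\,Q(\dd w,\dd\zeta)=\theta(K_h*f)(z).
$$
Thus $\Sigma_0$ is a sum of $L$ i.i.d. variables bounded by $1$, with common mean $\langle b_t,f\rangle/\|c_0\|_{L^1}$. Its variance is at most $L$, and its mean differs from $\bar M\langle b_t,f\rangle$ by at most $\bar M\|c_0\|_{L^1}-L\le(\bar M\|c_0\|_{L^1})^{1/2}$. So
$$
\E\big[|\Sigma_0-\bar M\langle b_t,f\rangle|^2\big]\le2\bar M\|c_0\|_{L^1},
$$
and this is trivially true if $c_0=0$. Next, $\Sigma_1$ is the sum over $j\ne1$ of the integrals against $\Pi^j$ of the functions $(s,w,\zeta)\mapsto\1_{\{0\le t-s<\zeta\}}f(X^j_s+w_{t-s})$. These are predictable and bounded by $\1_{\{s\le t\}}$. The compensator of $\Sigma_1$ is
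$$
M\sum_{j\ne1}\int_0^t(K_{t-s}*f)(X^j_s)\dd s=\bar M\langle c^1_t-b_t,f\rangle .
$$
By the isometry for compensated Poisson integrals, $\E[|\Sigma_1-\bar M\langle c^1_t-b_t,f\rangle|^2]\le\bar Mt/\theta$. Since $\bar M\ge NM/2$, \eqref{var} follows.

\vip
{\it Step 2.} Let $f_q(y)=e^{-iq\cdot y}$. By Fourier inversion, whatever the value of $X^1_t$,
$$
|U_t|\le\frac\chi{4\pi^2}\int_{\R^2}|q|\,|\hat\phi(\sqrt\e q)|\,|\langle\nu^1_t-c^1_t,f_q\rangle|\,\dd q .
$$
Minkowski's inequality and~\eqref{var} give $\E[|U_t|^2]^{1/2}\le A(NM)^{-1/2}\e^{-3/2}\int_{\R^2}|q||\hat\phi(q)|\dd q$.
\end{proof}

\section{Main estimate and tightness}\label{sest}

We now assume that $\chi<\bar\chi_\theta$ and fix $p\in(1,2)$ and $r>0$ such that $m\Lambda_{p,r}<1$. It is convenient to see the mollification as a random shift. Let $\xi$ have density $\phi_\e$ and be independent of the system, and add it to $\Ff_0$. For $T>0$ and a process $V$, we write $\|V\|=\E[\int_0^T|V_t|^p\dd t]^{1/p}$. With $Z_t=X^1_t-\xi-X^2_t$, we consider
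$$
d=\|D^1\|,\qquad I=\big\|\,|Z|^{-1}\big\|,\qquad J=\E\Big[\int_0^TS_t(X^1-\xi,X^2)\dd t\Big]^{1/p}.
$$

\begin{proposition}\label{est}
If $NM\e^3\ge1$, then $d+I+J\le A$.
\end{proposition}

\begin{proof}
Note first that $d<\infty$. Indeed, $\nabla\phi_\e$ is bounded, and on $[0,T]$ the mass of $\bar M\nu^1_t$ is at most $L$ plus a Poisson variable.

\vip
{\it Step 1.} We show that
\begin{equation}\label{e1}
d\le mJ+A .
\end{equation}
By Proposition~\ref{fluc}, exchangeability and the inequalities of Minkowski and Jensen, we have $d\le\|\Gamma(X^1-\xi,X^2)\|+\|U\|$, with $\|U\|\le A$. By~\eqref{k1}, $|\Gamma_t|\le At^{-1/2}+mS_t^{1/p}$. Since $p<2$, the function $t^{-1/2}$ is in $L^p(0,T)$, and~\eqref{e1} follows.

\vip
{\it Step 2.} Here we remove the memory, by proving that
\begin{equation}\label{e2}
J^p\le\big((3\theta^{-1/2}+r)I\big)^p+\Big(\frac{p\,d}{(p-1)r}\Big)^p.
\end{equation}
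Let $D^*_t=\sup_{0<h\le t}\frac1h\int_{t-h}^t|D^1_s|\dd s$. By~\eqref{2SKS}, for $0<h\le t$,
$$
|X^1_t-\xi-X^2_{t-h}|\ge|Z_{t-h}+\sqrt2(B^1_t-B^1_{t-h})|-hD^*_t .
$$
Since $g$ is nonincreasing and bounded by $1$, this implies
\begin{equation}\label{split}
g\Big(\frac{|X^1_t-\xi-X^2_{t-h}|}{\sqrt h}\Big)\le
g_r\Big(\frac{|Z_{t-h}+\sqrt2(B^1_t-B^1_{t-h})|}{\sqrt h}\Big)+\1_{\{\sqrt hD^*_t>r\}}.
\end{equation}
We integrate against $\frac p2h^{-1-p/2}\dd h\,\dd t$ and take expectations, so that the left side gives $J^p$. The integral in $h$ of the indicator is at most $(D^*_t/r)^p$. By Lemma~\ref{ineq}-(c), it contributes at most the last term of~\eqref{e2}.

\vip
For the other term of~\eqref{split}, put $s=t-h$. The increment $B^1_{s+h}-B^1_s$ is independent of $Z_s$, so this term contributes at most $\E[\int_0^T\Psi(Z_s)\dd s]$, where, for $G$ a standard Gaussian vector in $\R^2$,
$$
\Psi(z)=\frac p2\int_0^\infty\E\Big[g_r\Big(\Big|\frac z{\sqrt h}+\sqrt2G\Big|\Big)\Big]\frac{\dd h}{h^{1+p/2}} .
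$$
For $z\ne0$, substitute $v=|z|/\sqrt h$ and average over the direction of $z$, on which $\Psi$ does not depend. Using then Lemma~\ref{ineq}-(b), we find
$$
|z|^p\Psi(z)=\frac p{2\pi}\,\E\Big[\int_{\R^2}|y|^{p-2}g_r(|y+\sqrt2G|)\dd y\Big]
\le\frac p{2\pi}\int_{\R^2}|y|^{p-2}g_r(|y|)\dd y=\int_0^\infty pv^{p-1}g_r(v)\dd v .
$$
By~\eqref{k2}, $\Psi(z)\le(3\theta^{-1/2}+r)^p|z|^{-p}$, which proves~\eqref{e2}.

\vip
{\it Step 3.} With $a=2-p\in(0,1)$, we show that
\begin{equation}\label{e3}
I\le\frac d{2-p}+A(1+d)^a.
\end{equation}
For $\eta>0$, the function $\psi(z)=(\eta+|z|^2)^{a/2}$ satisfies
$$
\Delta\psi(z)\ge a^2(\eta+|z|^2)^{-p/2},\qquad|\nabla\psi(z)|\le a(\eta+|z|^2)^{-(p-1)/2},\qquad|\psi(z)-\psi(z')|\le|z-z'|^a,
$$
and its first and second derivatives are bounded. Let $I_\eta=\|(\eta+|Z|^2)^{-1/2}\|<\infty$. We have $\dd Z_t=\sqrt2\,\dd(B^1_t-B^2_t)+(D^1_t-D^2_t)\dd t$ and $\|D^2\|=d$. By It\^o's formula and H\"older's inequality,
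$$
2a^2I_\eta^p-2aI_\eta^{p-1}d\le\E[\psi(Z_T)-\psi(Z_0)]\le\E[|Z_T-Z_0|]^a\le A(1+d)^a .
$$
Either $I_\eta\le1$, or we divide by $2a^2I_\eta^{p-1}\geq2a^2$. In both cases $I_\eta\le d/a+A(1+d)^a$, and~\eqref{e3} follows by monotone convergence as $\eta\to0$.

\vip
{\it Step 4.} By~\eqref{e2}, \eqref{e3} and the triangle inequality for the $\ell^p$ norm on $\R^2$, we have $J\le\Lambda_{p,r}d+A(1+d)^a$. Inserting this in~\eqref{e1} gives
$$
(1-m\Lambda_{p,r})\,d\le A(1+d)^a .
$$
Since $m\Lambda_{p,r}<1$, $a<1$ and $d<\infty$, we conclude that $d\le A$. The bounds on $I$ and $J$ then follow from~\eqref{e3} and~\eqref{e2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}-(i)]
The law of $X^1_0+\sqrt2B^1$ is fixed. By H\"older's inequality, the $(1-\frac1p)$-H\"older seminorm of $t\mapsto\int_0^tD^1_s\dd s$ on $[0,T]$ is at most $(\int_0^T|D^1_s|^p\dd s)^{1/p}$, whose expectation is at most $d\le A$. We conclude by the Markov inequality and the Arzel\`a-Ascoli theorem.
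\end{proof}

Both limits will be identified by discarding the most recent past. For $\delta>0$, let
$$
\Gamma^\delta_t(x,y)=\chi\nabla b_t(x_t)+\chi\int_{\delta\wedge t}^t\nabla K_h(x_t-y_{t-h})\,\dd h .
$$
By~\eqref{maj}, this is a continuous function of $(x,y)\in\Cc^2$, bounded by $At^{-1/2}+m\delta^{-1/2}$. With $\omega(\delta)=\delta^{(p-1)/2}$, \eqref{maj} also gives, for $t\le T$,
\begin{equation}\label{cut}
|\Gamma_t-\Gamma^\delta_t|(x,y)\le m\,\omega(\delta)S_t(x,y),\qquad
\int_0^t\big(K_h+|\nabla K_h|\big)(x_t-y_{t-h})\dd h\le AS_t(x,y).
\end{equation}

\begin{lemma}\label{trunc}
Consider a sequence of 2SKS systems along which $\e\to0$, $NM\e^3\to\infty$ and the law of $(X^1,X^2)$ converges to some $P\in\Pp(\Cc^2)$. Then, for all $T,\delta>0$,
\begin{gather}
\int_{\Cc^2}\int_0^TS_t(x,y)\,\dd t\,P(\dd x,\dd y)\le A,\label{t1}\\
\limsup\,\E\Big[\int_0^T\Big|D^1_t-\frac1{N-1}\sum_{j\ne1}\Gamma^\delta_t(X^1,X^j)\Big|\dd t\Big]\le A\omega(\delta).\label{t2}
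\end{gather}
\end{lemma}

\begin{proof}
Since $\xi\to0$ in probability, $(X^1-\xi,X^1,X^2)$ converges in law to $(x,x,y)$, where $(x,y)$ has law $P$. The map $\int_0^TS_t\,\dd t$ is lower semicontinuous on $\Cc^2$ by Fatou's lemma, so~\eqref{t1} follows from the bound $J\le A$.

\vip
By Proposition~\ref{fluc}, exchangeability and~\eqref{cut}, the expectation in~\eqref{t2} is at most
$$
\E\Big[\int_0^T|U_t|\dd t\Big]+m\,\omega(\delta)J^p+\E\Big[\int_0^T|\Gamma^\delta_t(X^1-\xi,X^2)-\Gamma^\delta_t(X^1,X^2)|\dd t\Big].
$$
The first term tends to $0$ by Proposition~\ref{fluc}. So does the last one, which is the expectation of a bounded continuous function of $(X^1-\xi,X^1,X^2)$ vanishing at every $(x,x,y)$.
\end{proof}

\section{Convergence to the one-species system}\label{sone}

\begin{proof}[Proof of Theorem~\ref{main}-(ii)]
Let $X^{(n)}$ be the system with parameters $(N,M_n,\e_n)$, driven by $B^{(n)}$. Tightness follows from (i) and exchangeability. Given a limit point $X$, we extract a subsequence along which $(X^{(n)},B^{(n)})$ converges in law to a pair $(X,B)$. Then $(X_0,B)$ has the required law and $X$ is exchangeable. Moreover, $B$ is a Brownian motion in the filtration of $(X,B)$, because the independence of its increments from the past is preserved by convergence in law.

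\vip
We apply Lemma~\ref{trunc}, where $P$ is the law of $(X^i,X^j)$ for any $i\ne j$. The integrability required of a 1SKS system follows from~\eqref{t1} and~\eqref{cut}. Fix $T>0$ and put
$$
F^\delta(X,B)=1\wedge\sup_{t\le T}\Big|X^1_t-X^1_0-\sqrt2B^1_t-\frac1{N-1}\sum_{j\ne1}\int_0^t\Gamma^\delta_s(X^1,X^j)\dd s\Big| .
$$
Define $F$ in the same way with $\Gamma$ in place of $\Gamma^\delta$. As $F^\delta$ is bounded and continuous, \eqref{2SKS} and~\eqref{t2} give
$$
\E[F^\delta(X,B)]=\lim_n\E[F^\delta(X^{(n)},B^{(n)})]\le A\omega(\delta).
$$
By~\eqref{cut} and~\eqref{t1}, we also have $\E[|F-F^\delta|(X,B)]\le A\omega(\delta)$. Letting $\delta\to0$, we get $F(X,B)=0$ a.s. This is~\eqref{1SKS} on $[0,T]$ for $i=1$, and the same argument applies to each $i$.
\end{proof}

\section{Convergence to the nonlinear model}\label{snl}

\begin{proof}[Proof of Theorem~\ref{main}-(iii)]
{\it Step 1.} For exchangeable systems, the tightness of $X^1$ is equivalent to that of the empirical measure, see Sznitman~\cite[Proposition~2.2]{Sz}. So $(\mu^N)$ is tight by (i). Let $\mu$ be its limit in law along a subsequence. By the law of large numbers, the marginal of $\mu$ at time $0$ is a.s. $\rho_0$. For $f$ bounded and continuous on $\Cc^2$,
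$$
\E[f(X^1,X^2)]=\E[\langle\mu^N\otimes\mu^N,f\rangle]+O(1/N)\longrightarrow\E[\langle\mu\otimes\mu,f\rangle].
$$
Hence Lemma~\ref{trunc} applies with $P=\E[\mu\otimes\mu]$. By~\eqref{t1} and~\eqref{cut}, $\mu$ a.s. satisfies~\eqref{intMP}.

\vip
{\it Step 2.} Fix $0\le s<t\le T$, $\varphi\in C^2_c(\R^2)$, and a bounded continuous $\Phi:\Cc\to\R$ depending only on the path up to time $s$. Constants may now depend on $\varphi$ and $\Phi$. Put
$$
\Theta^\delta(\mu)=\int_{\Cc^2}\Phi(x)\Big(\varphi(x_t)-\varphi(x_s)-\int_s^t\big[\Delta\varphi(x_u)+\nabla\varphi(x_u)\cdot\Gamma^\delta_u(x,y)\big]\dd u\Big)\mu(\dd x)\mu(\dd y),
$$
and define $\Theta(\mu)$ in the same way with $\Gamma$. By It\^o's formula and~\eqref{2SKS},
\begin{align*}
\Theta^\delta(\mu^N)={}&\frac{\sqrt2}N\sum_{i=1}^N\Phi(X^i)\int_s^t\nabla\varphi(X^i_u)\cdot\dd B^i_u\\
&+\frac1N\sum_{i=1}^N\Phi(X^i)\int_s^t\nabla\varphi(X^i_u)\cdot\Big(D^i_u-\frac1N\sum_{j=1}^N\Gamma^\delta_u(X^i,X^j)\Big)\dd u .
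\end{align*}
The terms of the first sum are orthogonal, so the first line has second moment at most $A/N$. In the second line, replacing $\frac1N\sum_j$ by $\frac1{N-1}\sum_{j\ne i}$ costs at most $A(1+\delta^{-1/2})/N$, and we may then use~\eqref{t2} and exchangeability. Since $\Theta^\delta$ is bounded and continuous on $\Pp(\Cc)$,
$$
\E[|\Theta^\delta(\mu)|]=\lim_N\E[|\Theta^\delta(\mu^N)|]\le A\omega(\delta).
$$
By~\eqref{cut} and~\eqref{t1}, $\E[|\Theta(\mu)-\Theta^\delta(\mu)|]\le A\omega(\delta)$. Letting $\delta\to0$, we get $\Theta(\mu)=0$ a.s.

\vip
This holds a.s. simultaneously for all rational $s<t$, for $\varphi$ in a countable subset of $C^2_c(\R^2)$ which is dense for the uniform $C^2$ norm, and for $\Phi$ in a countable measure-determining family. By~\eqref{intMP} and dominated convergence, it extends to all $s,t,\varphi,\Phi$. Hence $\mu$ a.s. solves $(\mathcal{MP})$.
\end{proof}

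\begin{thebibliography}{99}\small

\bibitem{CC} V. Calvez, L. Corrias, The parabolic-parabolic Keller-Segel model in $\R^2$. \emph{Commun. Math. Sci.} 6 (2008), 417--447.

\bibitem{FJ} N. Fournier, B. Jourdain, Stochastic particle approximation of the Keller-Segel equation and two-dimensional generalization of Bessel processes. \emph{Ann. Appl. Probab.} 27 (2017), 2807--2861.

\bibitem{FP} N. Fournier, J. Printems, Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16 (2010), 343--360.

\bibitem{FT1} N. Fournier, M. Toma\v sevi\'c, Particle approximation of the doubly parabolic Keller-Segel equation in the plane. \emph{J. Funct. Anal.} 285 (2023). arXiv:2211.09627.

\bibitem{FT2} N. Fournier, M. Toma\v sevi\'c, Asymptotics of a two-species particle system associated to the doubly parabolic Keller-Segel equation in the plane. arXiv:2607.25986 (2026).

\bibitem{HL} G.H. Hardy, J.E. Littlewood, A maximal theorem with function-theoretic applications. \emph{Acta Math.} 54 (1930), 81--116.

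\bibitem{HYCZ} J. Hu, Y. Yang, L. Chen, Z. Zhang, Quantitative propagation of chaos for the parabolic-parabolic Keller-Segel system with an algebraic time cutoff. arXiv:2612.30574 (2026).

\bibitem{KS} E.F. Keller, L.A. Segel, Initiation of slime mold aggregation viewed as an instability. \emph{J. Theoret. Biol.} 26 (1970), 399--415.

\bibitem{Pa} E. Parzen, On estimation of a probability density function and mode. \emph{Ann. Math. Statist.} 33 (1962), 1065--1076.

\bibitem{St} A. Stevens, The derivation of chemotaxis equations as limit dynamics of moderately interacting stochastic many-particle systems. \emph{SIAM J. Appl. Math.} 61 (2000), 183--212.

\bibitem{Sz} A.-S. Sznitman, Topics in propagation of chaos. \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer (1991), 165--251.

\bibitem{TT} D. Talay, M. Toma\v sevi\'c, A new McKean-Vlasov stochastic interpretation of the parabolic-parabolic Keller-Segel model: the one-dimensional case. \emph{Bernoulli} 26 (2020), 1323--1353.

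\end{thebibliography}

\end{document}
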